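\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fS{\mathfrak{S}}
\newcommand\ft{\mathfrak{t}}
\newcommand\sF{\mathsf{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
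\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[Traces, current algebras and Hall algebras]{Trace categorification of current algebras and of Hall algebras of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the trace of the Kac--Moody 2-category in every symmetrizable type, over a field of characteristic zero. It is the idempotented enveloping algebra of a current algebra defined by Serre-type relations. The same method shows that the spherical Hall algebra of vector bundles on a curve of arbitrary genus, with the size of the finite field specialized to one, is the trace of a tower of Hecke algebras.
\end{abstract}

\maketitle
\tableofcontents

%=====================
\section{Introduction}
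%=====================

The \emph{trace} $\Tr(\mathcal C)$ of a linear category is the quotient of $\bigoplus_X\End(X)$ by the span of the differences $fg-gf$. For the categories of higher representation theory it is much larger than the Grothendieck group. The trace of the Kac--Moody 2-category $\cU(\fg)$ of \cite{KL10,Rou08} is the idempotented enveloping algebra of $\fg[t]$ when $\fg$ has finite type $ADE$ \cite{BHLZ17,BHLW17}; see also \cite{SVV17}. Building on \cite{MS17,CLLSS18}, Mousaaid and Savage \cite{MS22} identified the trace of the quantum Heisenberg category with a central reduction of the elliptic Hall algebra, specialized so that the finite field has one element. In both cases the answer comes from a Lie algebra with a basis known in advance. This leaves two questions. What is the trace of $\cU(\fg)$ in general? (It is needed in \cite[\S9]{MS22} already in type $A_\infty$.) And is the elliptic curve special, or does the Hall algebra of a curve of any genus arise as a trace? In this paper we answer both.

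We now describe the results. To a symmetrizable Cartan matrix and a choice of homogeneous parameters $Q_{ij}$ we attach a \emph{current algebra} $\fL$ (Definition~\ref{Ldef}). It has loop analogues of the Chevalley--Serre generators and relations, as in the presentation of toroidal algebras in \cite{MRY90}. Our first main result (Theorem~\ref{mainK}) is an isomorphism
\begin{equation}\label{first}
    \dot U(\fL)\xrightarrow{\ \cong\ }\Tr(\cU(\fg)).
\end{equation}
It holds for all Cartan matrices and parameters as above, and at all weights, inside or outside the Tits cone.

Next, to $g$ numbers $\sigma_1,\dots,\sigma_g\ne0,1$ we attach algebras $\widehat R_n$, $n\ge0$. For $g=1$ they are the affine Hecke algebras of type $A$. Let $\cH$ be the spherical Hall algebra of vector bundles on a curve of genus $g$ with Weil numbers $v\sigma_a^{\pm1}$, defined over $\kk[v^{\pm1}]$. Our second main result (Theorem~\ref{mainC}) is an isomorphism
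\begin{equation}\label{second}
    \cH/(v-1)\cH\ \cong\ \bigo\oplus_{n\ge0}\Tr(\widehat R_n).
\end{equation}
Both sides are the enveloping algebra of an explicitly presented Lie algebra graded by rank and degree. Its root multiplicities, which all equal one in the elliptic case, are the values at $1$ of the Kac polynomials of the $g$-loop quiver (Theorem~\ref{size}). The specialization $v=1$ is the one made in \cite{MS22}. We treat the Hall algebra itself; we do not construct a category for its Drinfeld double when $g\ge2$.

The proofs do not use a basis of the Lie algebra. We instead prove a criterion (Theorem~\ref{criterion}) that recognizes its enveloping algebra from a few relations, a coproduct, and one family of linear functionals. These functionals are matrix coefficients of vertex operators, and they play the role of the action on symmetric functions in \cite[\S8]{MS22}. The criterion applies to both sides of \eqref{second}. For \eqref{first} the dots are not invertible, and we also have to exclude torsion. Local duality reduces this to a computation in rank two (Section~\ref{sec:torsion}).

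Several ingredients are borrowed. The description of the dual of an algebra of currents by rational functions, and its filtration by restriction to diagonals, are due to Feigin and Stoyanovsky \cite{FS94}; see also \cite{Enr00,DM21}. Presentations of shuffle algebras of quivers and curves with generic $v$ are found in \cite{NSS21}. Related spaces of polynomials are connected with Kac polynomials in \cite{JN26a,JN26b,MW26}. On the categorical side, the closest recent work is \cite{HMSW26}, which compares centers and cocenters of cyclotomic quotients with the geometry of quiver varieties. Other sources are credited where they are used.

Throughout the paper, $\kk$ is a field of characteristic zero.

%=========================
\section{Current algebras}
%=========================

This section introduces the Lie algebras that will appear as traces.

\subsection{Parameters}

Fix a finite set $I$ of \emph{colours}, positive integers $d_i$, and polynomials $P_{ij}(x,y)\in\kk[x,y]$, $i,j\in I$, homogeneous for $\deg x=d_i$, $\deg y=d_j$. We assume that $P_{ij}(1,0)$, $P_{ij}(0,1)$ and $P_{ii}(1,1)$ are nonzero, and put
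\[
    Q_{ij}(x,y)=P_{ij}(x,y)P_{ji}(y,x).
\]
Thus the leading coefficient of $Q_{ij}$ in either variable is a nonzero scalar, and each irreducible factor of $Q_{ij}$ involves both variables. Two cases matter most.
\begin{enumerate}
\item[(K)] $P_{ii}=1$ for all $i$. Then $a_{ii}=2$, $a_{ij}=-\deg_xQ_{ij}$ is a symmetrizable Cartan matrix. Every choice of homogeneous parameters for $\cU(\fg)$ arises in this way.
\item[(C)] There is one colour, of degree $1$, and $P(x,y)=\prod_{a=1}^g(x-\sigma_ay)$ with $\sigma_a\in\kk\setminus\{0,1\}$.
\end{enumerate}

To a \emph{weight} $\alpha=\sum n_i\alpha_i$, $n_i\ge0$, we attach $n=\sum n_i$ variables, of which $n_i$ have colour $i$ and degree $d_i$. For coloured variables we omit the subscripts on $P$ and $Q$. Let $S_\alpha$ be the ring of polynomials symmetric in the variables of each colour. Let $\delta$ be the product of all the variables, and let $\Delta$ be the product of the Vandermonde determinants of the colours. Set
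\[
    D=\prod_{\{x,y\}}Q(x,y),\qquad \Phi_\alpha=\Delta^2/D,
\]
the product being over unordered pairs of distinct variables. A hat denotes inversion of $\delta$ in each weight.

The divided differences of a polynomial $G$ are
\[
    G[x_1,\dots,x_k]=\sum_{a=1}^k\frac{G(x_a)}{\prod_{b\ne a}(x_a-x_b)}.
\]
They are symmetric polynomials, and Newton's formula reads
\begin{equation}\label{newton}
    G(u)=\sum_{c=1}^kG[x_1,\dots,x_c]\prod_{b<c}(u-x_b)+G[x_1,\dots,x_k,u]\prod_{b\le k}(u-x_b).
\end{equation}
We write $Q_{ij}[x_1,\dots,x_k;y]$ for the divided differences of $Q_{ij}(-,y)$.

\subsection{The positive part}

Let $\sF$ be the free associative algebra on symbols $e_i(p)$, $i\in I$, depending linearly on $p\in\kk[x]$. For $\bi=(i_1,\dots,i_n)$, define a linear map $e_\bi\colon\kk[x_1,\dots,x_n]\to\sF$ by
\[
    e_\bi\big(p_1(x_1)\cdots p_n(x_n)\big)=e_{i_1}(p_1)\cdots e_{i_n}(p_n),
\]
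and give $x_a$ the colour $i_a$. Then $\sF$ is graded by weight and degree, and $\sF_\alpha$ is an $S_\alpha$-module. We make $\sF$ a bialgebra with the $e_i(p)$ primitive. The algebra $\widehat\sF$ is the same construction with Laurent polynomials. Define linear maps $\kappa_{ij}^k$ by
\[
    \kappa_{ij}^k\big(p_1(x_1)\cdots p_k(x_k)p_0(y)\big)=[e_i(p_1),[\,\cdots[e_i(p_k),e_j(p_0)]\cdots]].
\]

\begin{defin}\label{ndef}
Let $\fn$ be the Lie algebra generated by the $e_i(p)$, subject to
\begin{equation}\label{rel}
    \kappa_{ij}^k\Big(p\,Q_{ij}[x_1,\dots,x_k;y]\prod_{a<b}Q_{ii}(x_a,x_b)\Big)=0
\end{equation}
for all $i,j\in I$ (possibly equal), $k\ge1$ and $p\in\kk[x_1,\dots,x_k,y]$.
\end{defin}

Each $\fn_\alpha$ is an $S_\alpha$-module, and $\hat\fn$ has the same presentation with Laurent polynomials. In case (K), the relations with $i=j$ say that $[e_i(p),e_i(p')]=0$.

\begin{lem}\label{finite}
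Let $\fl$ be the quotient of the free Lie algebra on the $e_i(p)$ by a graded ideal that is stable under the rings $S_\alpha$ and contains the relations \eqref{rel} with $k=1$. Then $\fl_\alpha$ is finitely generated over $\kk[\delta]$.
\end{lem}

\begin{proof}
The space $\fl_\alpha$ is spanned by the images of the maps
\[
    p_1(x_1)\cdots p_n(x_n)\mapsto[e_{i_n}(p_n),[\,\cdots[e_{i_2}(p_2),e_{i_1}(p_1)]\cdots]].
\]
Since $\ad e_{i_b}(p_b)$ is a derivation, such a map kills all multiples of $\prod_{a<b}Q(x_a,x_b)$, for $2\le b\le n$. At a common zero of these $n-1$ polynomials, the graph with edges $Q(x_a,x_b)=0$ is connected. Hence all coordinates vanish as soon as one does. So $\fl_\alpha/\delta\fl_\alpha$ is finite dimensional, and the graded Nakayama lemma applies.
\end{proof}

\subsection{The full current algebra}

Here we are in case (K). Let $\Res_u$ denote the coefficient of $u^{-1}$ in the expansion at $u=\infty$. For $p\in\kk[x]$ and $i\ne j$, put
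\[
    c_{ii}(p)=2p,\qquad c_{ij}(p)(x)=-\Res_u\,p(u)\,\partial_u\log Q_{ij}(u,x).
\]
If $Q_{ij}=\pm(x-y)^{-a_{ij}}$, then $c_{ij}(p)=a_{ij}p$.

\begin{defin}\label{Ldef}
The \emph{current algebra} $\fL$ is the Lie algebra with generators $e_i(p)$, $f_i(p)$, $h_i(p)$, linear in $p\in\kk[x]$, and relations
\begin{gather}
    [h_i(p),h_j(p')]=0,\qquad [e_i(p),f_j(p')]=\delta_{ij}h_i(pp'),\label{L1}\\
    [h_i(p),e_j(p')]=e_j(c_{ij}(p)p'),\qquad [h_i(p),f_j(p')]=-f_j(c_{ij}(p)p'),\label{L2}\\
    [e_i(p),e_i(p')]=0,\qquad (\ad e_i(1))^{1-a_{ij}}e_j(p)=0\quad(i\ne j),\label{L3}
\end{gather}
together with \eqref{L3} for the $f_i(p)$.
\end{defin}

\begin{lem}\label{ntoL}
The elements $e_i(p)\in\fL$ satisfy \eqref{rel}, and so do the $f_i(p)$.
\end{lem}

\begin{proof}
By the involution $e_i\leftrightarrow f_i$, $h_i\mapsto-h_i$, it is enough to treat the $e_i(p)$. Fix $i\ne j$. The map $\kappa^k=\kappa_{ij}^k$ is invariant under permuting the $x_a$, so we need only symmetric polynomials. Let $K_k$ be the set of $\gamma\in S_{k\alpha_i+\alpha_j}$ with $\kappa^k(y^s\gamma)=0$ for all $s\ge0$. Applying $\ad h_i(x^r)$ multiplies $\gamma$ by $2\sum_ax_a^r+c_{ij}(x^r)(y)$. Hence $K_k$ is an ideal.

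We show by descending induction that $Q_{ij}[x_1,\dots,x_k;y]\in K_k$. For $k\ge1-a_{ij}$ this follows from \eqref{L3}. Let $2\le k\le1-a_{ij}$, and put $\Xi(u)=Q_{ij}(u,y)/\prod_{b<k}(u-x_b)$. For symmetric $\gamma$, relations \eqref{L1} and \eqref{L2} give
\[
    [f_i(x),\kappa^k(\gamma)]=k\,\kappa^{k-1}\big(\Res_u\,u\,\gamma(x_1,\dots,x_{k-1},u,y)\,\Xi'(u)/\Xi(u)\big).
\]
The residue is $\kk[y]$-linear in $\gamma$. Take $\gamma=Q_{ij}[x_1,\dots,x_k;y]$. By \eqref{newton}, setting $x_k=u$ in $\gamma$ gives the polynomial part $\Xi_+$ of $\Xi$. Moreover $\Xi-\Xi_+=cu^{-1}+O(u^{-2})$, where $c=Q_{ij}[x_1,\dots,x_{k-1};y]$. The degree of $\Xi$ in $u$ is $N=1-a_{ij}-k\ge0$, so the residue equals
\[
    \Res_u u\,\Xi'-\Res_u u\,(\Xi-\Xi_+)\,\Xi'/\Xi=-(N+1)c.
\]
Thus $c\in K_{k-1}$.
\end{proof}

%==============================
\section{Correlation functions}
%==============================

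In this section we describe a space of functionals that separates the points of $U(\hat\fn)$, and deduce the criterion on which both main theorems rest. The parameters are arbitrary.

\subsection{The pairing}

Consider a rational function of $x_1,\dots,x_n$ whose denominator is a product of variables and of polynomials $Q(x_a,x_b)$. Expand each $Q(x_a,x_b)^{-1}$, $a<b$, as a power series in $x_b$, and let $\Res$ be the coefficient of $(x_1\cdots x_n)^{-1}$. The result depends on the ordering of the variables only through the pairs that occur in the denominator.

A \emph{correlator} of weight $\alpha$ is a function $F=f/D$ with $f\in\widehat S_\alpha$. It is determined by the functional
\[
    \langle F,e_\bi(p)\rangle=\Res(pF)
\]
on $\widehat\sF_\alpha$. The product of functionals dual to the coproduct is given by $F*F'=\sum F(X')F'(X'')$, summed over the decompositions $X'\sqcup X''$ of the set of variables with the appropriate weights. Let $\cA$ be the algebra generated under $*$ by the correlators $\gamma\Phi_\beta$, with $\beta\ne0$ and $\gamma\in S_\beta$. Each $\cA_\alpha$ is an $S_\alpha$-module, and $\widehat\cA$ is generated by the $\gamma\Phi_\beta$ with $\gamma\in\widehat S_\beta$.

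\begin{lem}\label{kills}
The algebra $\widehat\cA$ annihilates the kernel of $\widehat\sF\to U(\hat\fn)$.
\end{lem}

\begin{proof}
The kernel is a coideal, so it is enough to pair $\gamma\Phi_\beta$ with a relation \eqref{rel} multiplied by words on both sides. Expanding the brackets gives an alternating sum over the subsets $J\subseteq\{1,\dots,k\}$, where $J$ records which $x_a$ precede $y$. The factors $Q_{ii}(x_b,x_c)$ in \eqref{rel} cancel the corresponding denominators. Also, $\Delta\cdot Q_{ij}[x_1,\dots,x_k;y]$ lies in the ideal generated by the $Q(x_a,y)$. So the function being expanded is a sum over $a$ of functions whose denominator contains neither $Q(x_a,y)$ nor any $Q(x_b,x_c)$. For the $a$-th function, the terms $J$ and $J\cup\{a\}$, $a\notin J$, cancel.
\end{proof}

\subsection{Wheel conditions}

For a set $J$ of indices, write $x_J$ for the corresponding variables and $\Delta_J$ for their Vandermonde determinant.

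\begin{lem}\label{fractions}
Let $R$ be a commutative $\kk$-algebra, and let $G\in R[x]$ have invertible leading coefficient. Put $\fq_J=(G(x_a):a\in J)\subseteq R[x_1,\dots,x_m]$. If $G[x_J]f\in\fq_J$ for all nonempty $J$, then $G(x)^{m-1}$ divides $f(x,\dots,x)$.
\end{lem}

\begin{proof}
Put $b_c=G[x_1,\dots,x_c]$ and $C_s=R[x_1,\dots,x_s]/(b_1,\dots,b_s)$. We claim that multiplication by the Vandermonde determinant identifies $C_s$ with the annihilator of $(b_1,\dots,b_s)$ in $R[x_1,\dots,x_s]/(G(x_1),\dots,G(x_s))$. By induction, the annihilator of $(b_1,\dots,b_{s-1})$ is identified with $C_{s-1}[x_s]/(G(x_s))$. If $C_{s-1}\ne0$, then \eqref{newton} factors $G(x_s)$ over $C_{s-1}$ as $b_s\prod_{c<s}(x_s-x_c)$, and both factors have invertible leading coefficient. The claim follows.

We now show that $f$ lies in the ideal generated by the elements $f_J=\Delta_J\prod_{a\notin J}G(x_a)$, which implies the lemma. Each $f_J$ satisfies the hypothesis on $f$. The family $\Sigma(f)=\{J:f\notin\fq_J\}$ is closed under taking subsets, and it is empty only for $f=0$. Let $J$ be a maximal member. Modulo $\fq_J$, the polynomial $f$ is divisible by each $G(x_a)$, $a\notin J$, and hence by their product. The quotient is annihilated modulo $\fq_J$ by all $G[x_{J'}]$, $\varnothing\ne J'\subseteq J$. By the claim, applied over $R[x_a:a\notin J]$, there is an $f'$ with $f-f'f_J\in\fq_J$. Since $f_J\in\fq_{J'}$ whenever $J'\not\subseteq J$, the family $\Sigma(f-f'f_J)$ is strictly smaller than $\Sigma(f)$. We conclude by induction.
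\end{proof}

A \emph{weak system of relations} is a family of elements
\begin{equation}\label{weak}
    \kappa_{ij}^k\big(p\,\Pi_{ij}^k\,Q_{ij}[x_1,\dots,x_k;y]\big)\in\widehat\sF,\qquad i,j\in I,\ k\ge1,
\end{equation}
where $p$ runs over all Laurent polynomials. We require that $\Pi_{ij}^1=1$, and that $\Pi_{ij}^k(x_1,\dots,x_k,y)$ be a homogeneous polynomial with $\Pi_{ij}^k(x,\dots,x,y)$ nonzero and coprime to $Q_{ij}(x,y)$. The relations \eqref{rel} form such a system.

Given a weak system, let $\hat\fl$ be the Lie algebra it presents, and let $\fl$ be the subalgebra generated by the $e_i(p)$ with $p\in\kk[x]$. Define
\begin{equation}\label{vacuum}
    V=U(\hat\fl)/U(\hat\fl)\fl.
\end{equation}
By the PBW theorem, $V\cong\Sym(\hat\fl/\fl)$ as a graded space. By Lemma~\ref{finite}, each $V_\alpha$ is finite dimensional in every degree and vanishes in large degrees.

We say that a correlator $f/D$ satisfies the \emph{wheel conditions} if the following holds. Whenever $m$ variables of one colour are set equal to $x$, and $y$ is one of the remaining variables, $f$ becomes divisible by $Q(x,y)^{m-1}$.

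\begin{prop}\label{wheel}
Every homogeneous functional $\phi$ on $V_\alpha$ is given by a correlator $f/D$ that has $f\in S_\alpha$ and satisfies the wheel conditions.
\end{prop}

\begin{proof}
For each ordering $x_1,\dots,x_n$ of the variables, with colour sequence $\bi$, form the series
\[
    \phi_\bi=\sum_{r_1,\dots,r_n\in\mathbb Z}\phi\big(e_\bi(x_1^{r_1}\cdots x_n^{r_n})\big)\,x_1^{-r_1-1}\cdots x_n^{-r_n-1}.
\]
Since the $V_\beta$ vanish in large degrees, it lies in the field $\kk(\!(x_1)\!)\cdots(\!(x_n)\!)$. By the relations with $k=1$, the series $f=D\phi_\bi$ does not depend on the ordering. It has no negative powers of the last variable, hence none of any variable. Being homogeneous, it lies in $S_\alpha$. Thus $\phi=\langle f/D,-\rangle$.

Now fix a variable $y$, and other variables $x_1,\dots,x_m$ of a single colour. For nonempty $J\subseteq\{1,\dots,m\}$, consider the relation \eqref{weak} in the variables $x_J,y$, and write $\Pi_J$ for its factor $\Pi$. Multiply it on the left by a word in the remaining variables. If the test function is polynomial in $x_J$, only the term in which $y$ comes last survives in $V$. Taking test functions divisible by $D/\prod_{a\in J}Q(x_a,y)$, we obtain
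\[
    \Res\frac{p\,\Pi_J\,Q[x_J;y]\,f}{\prod_{a\in J}Q(x_a,y)}=0
\]
for all $p$ polynomial in $x_J$ and Laurent in the other variables. Here each $Q(x_a,y)^{-1}$ is expanded at $x_a=\infty$. The residue pairing on $\kk[y][x]/(Q(x,y))$ is perfect over $\kk[y]$, so $\Pi_JQ[x_J;y]f\in(Q(x_a,y):a\in J)$. Apply Lemma~\ref{fractions} to $f\prod_J\Pi_J$, and use the coprimality assumption on the $\Pi_J$.
\end{proof}

By Lemma~\ref{kills}, elements of $\cA$ are functionals on the space $V$ attached to \eqref{rel}. Hence all elements of $\widehat\cA$ satisfy the wheel conditions.

\subsection{Restriction to diagonals}

Let $\lambda=(\lambda^i)_{i\in I}$, where $\lambda^i$ is a partition of $n_i$. We regard $\lambda$ as a set of $\ell(\lambda)$ parts $c$, each with a colour $i_c$ and a size $\lambda_c$. Order partitions lexicographically, and then order these tuples lexicographically. Divide the variables into blocks indexed by the parts, and let $\rho_\lambda$ be the substitution sending block $c$ to a new variable $u_c$. It is defined on correlators because $Q_{ii}(u,u)\ne0$.

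Let $S_\lambda$ be the ring of polynomials in the $u_c$ invariant under permuting parts of equal colour and size. Put $\beta_s=\sum_{\lambda_c\ge s}\alpha_{i_c}$, $m_{cc'}=\min(\lambda_c,\lambda_{c'})$, and
\[
    \Theta_\lambda=\prod_{s\ge1}\Phi_{\beta_s}(u_c:\lambda_c\ge s)
    =\prod_{\{c,c'\},\ i_c=i_{c'}}(u_c-u_{c'})^{2m_{cc'}}\prod_{\{c,c'\}}Q(u_c,u_{c'})^{-m_{cc'}}.
\]

\begin{lem}\label{gordon}
Let $F=f/D$ satisfy the wheel conditions.
\begin{enumerate}
\item The function $\rho_\lambda(F)\prod_{\{c,c'\}}Q(u_c,u_{c'})^{m_{cc'}}$ is a Laurent polynomial. It is a polynomial if $F\in\cA$, and also if $f\in S_\alpha$ and we are in case \textup{(K)}.
\item If $\rho_\mu F=0$ for all $\mu>\lambda$, then $\rho_\lambda F\in\Theta_\lambda\widehat S_\lambda$. Under either extra hypothesis in \textup{(a)}, $\rho_\lambda F\in\Theta_\lambda S_\lambda$.
\item Every element of $\Theta_\lambda S_\lambda$ equals $\rho_\lambda F'$ for some $F'\in\cA_\alpha$ with $\rho_\mu F'=0$ for all $\mu>\lambda$.
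\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $\lambda_c\ge\lambda_{c'}$, and first specialize only block $c$. Then $f$ is divisible by $Q(u_c,y)^{\lambda_c-1}$ for each $y$ in block $c'$, and these factors are pairwise coprime. So $Q(u_c,u_{c'})^{\lambda_c\lambda_{c'}-m_{cc'}}$ divides $\rho_\lambda f$. Different pairs of parts give coprime factors. The remaining factors $Q(u_c,u_c)$ of $\rho_\lambda D$ are monomials, equal to $1$ in case (K). They cause no poles for $F\in\cA$, since $\Phi_\beta$ vanishes when two of its variables lie in the same block.

(b) Let $c,c'$ have the same colour, with $\lambda_c\ge\lambda_{c'}$. Specialize all blocks except $c'$, and let $y$ belong to block $c'$. Setting $y=u_c$ gives $\rho_\mu f$, where $\mu>\lambda$ is obtained by replacing $\lambda_c,\lambda_{c'}$ with $\lambda_c+1,1,\dots,1$. By symmetry, the $y$-derivative at $y=u_c$ is $(\lambda_c+1)^{-1}\partial_{u_c}\rho_\mu f$. Both vanish, so $(y-u_c)^2$ is a factor for each such $y$. Hence $(u_c-u_{c'})^{2m_{cc'}}$ divides $\rho_\lambda f$. This factor is coprime to $\rho_\lambda D$, and (b) follows from (a).

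(c) Take $F'=\gamma_1\Phi_{\beta_1}*\gamma_2\Phi_{\beta_2}*\cdots$ with $\gamma_s\in S_{\beta_s}$. It is a sum over decompositions $X_1\sqcup X_2\sqcup\cdots$ of the variables. A term survives $\rho_\mu$ only if each $X_s$ meets each block at most once. Then, for all $i$ and $r$,
\[
    \mu^i_1+\dots+\mu^i_r\le\sum_s\min\big(r,\#\{c:i_c=i,\ \lambda_c\ge s\}\big)=\lambda^i_1+\dots+\lambda^i_r.
\]
So $\mu\le\lambda$. For $\mu=\lambda$, equality forces $X_s$ to meet exactly the blocks with $\lambda_c\ge s$. Therefore
\[
    \rho_\lambda F'=\Big(\prod_c\lambda_c!\Big)\,\Theta_\lambda\prod_s\gamma_s(u_c:\lambda_c\ge s).
\]
The last products span an algebra containing the power sums of the $u_c$ of any given colour and size. This algebra is $S_\lambda$.
\end{proof}

For the smallest $\lambda$, all parts equal $1$ and $\rho_\lambda$ is injective. Descending induction on $\lambda$, together with Proposition~\ref{wheel}, now gives the following. We write $M^*$ for the graded dual of $M$.

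\begin{cor}\label{filtration}
\begin{enumerate}
\item Every correlator satisfying the wheel conditions lies in $\widehat\cA$.
\item The maps $\rho_\lambda$ define a filtration of $\cA_\alpha$ by graded $S_\alpha$-submodules, with subquotients $\Theta_\lambda S_\lambda$.
\item In case \textup{(K)}, the space $V$ attached to \eqref{rel} satisfies $V_\alpha^*\cong\cA_\alpha$ as $S_\alpha$-modules.
\end{enumerate}
\end{cor}

\begin{theo}\label{criterion}
The kernel of $\widehat\sF\to U(\hat\fn)$ is the annihilator $\widehat\cA^\perp$. It is the only ideal $\cJ$ of $\widehat\sF$ with the following three properties:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\cJ$ contains a weak system of relations;
\item $\cJ$ is a coideal;
\item $\cJ$ is annihilated by $\gamma\Phi_\alpha$ for all $\alpha\ne0$ and $\gamma\in\widehat S_\alpha$.
\end{enumerate}
\end{theo}

\begin{proof}
The kernel has these properties by Lemma~\ref{kills}. Conditions (R2) and (R3) give $\cJ\subseteq\widehat\cA^\perp$. For the reverse inclusion, let $\omega\in\widehat\sF$ be homogeneous and not in $\cJ$. Then $\omega\ne0$ in $U(\hat\fl)$, where $\hat\fl$ is presented by the weak system in (R1). For $N\gg0$, the element $\delta^{-N}\omega$ lies in the enveloping algebra of the negative degree part of $\hat\fl$. This subalgebra meets $\fl$ trivially, so $\delta^{-N}\omega\ne0$ in $V$ by the PBW theorem. By Proposition~\ref{wheel} and Corollary~\ref{filtration}(a), some $F\in\widehat\cA$ satisfies $\langle\delta^{-N}F,\omega\rangle\ne0$.
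\end{proof}

%==============================================
\section{Absence of torsion}\label{sec:torsion}
%==============================================

In this section we are in case (K), and we show that inverting $\delta$ loses no information. Let $\ft$ and $\bar\fn$ be the kernel and image of $\fn\to\hat\fn$. Let $\fm$ be the ideal of $S_\alpha$ spanned by the elements of positive degree, and write $H^p_\fm$ for local cohomology.

\begin{lem}\label{duality}
The Lie algebra homology of $\bar\fn$ satisfies $H_p(\bar\fn)_\alpha\cong H^p_\fm(\cA_\alpha)^*$.
\end{lem}

\begin{proof}
The Chevalley--Eilenberg complex $U(\hat\fn)\otimes\Lambda^\bullet\bar\fn$ is a resolution of $V$, because $U(\hat\fn)$ is free over $U(\bar\fn)$. The augmentation maps it onto the complex $C=\Lambda^\bullet\bar\fn$, which computes $H_\bullet(\bar\fn)$. In weight $\alpha$ these are bounded complexes of graded $S_\alpha$-modules. The terms of the kernel are sums of modules
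\[
    U(\hat\fn)_\beta\otimes(\Lambda^p\bar\fn)_{\alpha-\beta},\qquad\beta\ne0.
\]
Such a module is defined over the finite extension $S_\beta\otimes S_{\alpha-\beta}$ of $S_\alpha$, and the element $\delta\otimes1$ of positive degree acts on it invertibly. So its local cohomology vanishes. Since $V_\alpha$ is $\fm$-torsion, we get $R\Gamma_\fm(C_\alpha)\cong V_\alpha$.

By graded local duality, $M\mapsto R\Gamma_\fm(M)^*$ is an involution of the bounded derived category of finitely generated graded $S_\alpha$-modules. Indeed, up to shifts it is $R\mathrm{Hom}(-,S_\alpha)$; see \cite[Ch.~V]{Har66}. It sends $C_\alpha$ to $V_\alpha^*\cong\cA_\alpha$ by Corollary~\ref{filtration}(c). Hence it sends $\cA_\alpha$ to $C_\alpha$.
\end{proof}

\begin{lem}\label{depth}
We have $H^2_\fm(\cA_\alpha)=0$ if $\alpha$ involves at least three colours, or if $\alpha=k\alpha_i+l\alpha_j$ with $i\ne j$ and $k\ge l\ge2$.
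\end{lem}

\begin{proof}
The ring $S_\lambda$ is a polynomial ring in $\ell(\lambda)$ variables, finite over $S_\alpha$. So $H^2_\fm(\Theta_\lambda S_\lambda)=0$ when $\ell(\lambda)\ge3$. With Corollary~\ref{filtration}(b), this settles the first case.

In the second case, the only $\lambda$ with fewer than three parts is the largest one, $\lambda=((k),(l))$. Therefore
\[
    \rho_\lambda\colon\cA_\alpha\to Q_{ij}(x,y)^{-l}\,\kk[x,y]
\]
is injective on $H^2_\fm$. By Lemma~\ref{gordon}(a) for $((k),(l-1,1))$, this map factors through
\[
    Q_{ij}(x,y_1)^{1-l}\,Q_{ij}(x,y_2)^{-1}\,\kk[x,y_1,y_2].
\]
That module has depth three, so its $H^2_\fm$ is zero.
\end{proof}

\begin{theo}\label{notorsion}
In case \textup{(K)}, the map $\fn\to\hat\fn$ is injective.
\end{theo}

\begin{proof}
Suppose that $\alpha$ is minimal with $\ft_\alpha\ne0$. It is not a multiple of a single $\alpha_i$, since $\fn_{\alpha_i}=\kk[x]$ and $\fn_{k\alpha_i}=0$ for $k\ge2$. Thus $H_1(\fn)_\alpha=0$, and $[\fn,\ft]_\alpha=0$ by minimality. The exact sequence
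\[
    H_2(\bar\fn)\to\ft/[\fn,\ft]\to H_1(\fn)
\]
shows that $H_2(\bar\fn)_\alpha\ne0$. By Lemmas~\ref{duality} and~\ref{depth}, $\alpha=k\alpha_i+\alpha_j$ for some $i\ne j$.

In this weight, $\kappa_{ij}^k$ identifies the free Lie algebra with $\kk[x_1,\dots,x_k,y]$. So $\fn_\alpha$ is the space of $\fS_k$-coinvariants of the quotient of this ring by all the $Q_{ij}[x_J;y]$. By \eqref{newton}, the ideal they generate is already generated by the $Q_{ij}[x_1,\dots,x_c;y]$, $1\le c\le k$. Unless it is the unit ideal, the $c$-th generator has scalar leading coefficient in $x_c$. Hence the quotient, and its direct summand $\fn_\alpha$, are free over $\kk[y]$. But $\ft_\alpha$ is a graded submodule, and it is finite dimensional by Lemma~\ref{finite}. This is a contradiction.
\end{proof}

%=================================
\section{Traces of Hecke algebras}
%=================================

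We return to arbitrary parameters. For a weight $\alpha$, take one copy of $\kk[x_1,\dots,x_n]$ for each sequence $\bi$ of weight $\alpha$, and let $1_\bi$ be the projection onto it. Let $R_\alpha$ be the algebra of operators generated by the $1_\bi$, the $x_a$, and the \emph{crossings}
\[
    \tau_l1_\bi=
    \begin{cases}
        P_{i_li_{l+1}}(x_{l+1},x_l)\,s_l & \text{if } i_l\ne i_{l+1},\\[1ex]
        \dfrac{P_{i_li_l}(x_{l+1},x_l)}{x_l-x_{l+1}}\,(s_l-1) & \text{if } i_l=i_{l+1},
    \end{cases}
\]
which map the copy $\bi$ to the copy $s_l\bi$. In case (K) this is the Khovanov--Lauda--Rouquier algebra in its faithful polynomial representation \cite{KL11,Rou08}. Algebras with $P_{ii}\ne1$ appear in \cite{KKO13}. In case (C) with $g=1$, the $1-\tau_l$ are Demazure--Lusztig operators and $\widehat R_n$ is the affine Hecke algebra.

The inclusions $R_\beta\otimes R_{\beta'}\subseteq R_{\beta+\beta'}$ make $T=\bigoplus_\alpha\Tr(R_\alpha)$ an algebra. The ring $S_\alpha$ is central in $R_\alpha$, and $\widehat T=\bigoplus_\alpha\Tr(\widehat R_\alpha)$. Let $\pi\colon\sF\to T$ and $\hat\pi\colon\widehat\sF\to\widehat T$ be the homomorphisms $e_\bi(p)\mapsto[p1_\bi]$.

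\begin{theo}\label{hecke}
The map $\hat\pi$ induces an isomorphism $U(\hat\fn)\cong\widehat T$. In case \textup{(K)}, the map $\pi$ induces an isomorphism $U(\fn)\cong T$.
\end{theo}

We prove this after a series of lemmas. Recall that the nilHecke algebra is the algebra of $S_\alpha$-linear endomorphisms of the polynomial ring. It is a matrix algebra over $S_\alpha$, and the Demazure operators form a basis of it over the polynomial ring.

Write $a\in1_\bj R_\alpha1_\bi$ as $\sum_{w\bi=\bj}a_ww$, with rational coefficients. Let $N_w$ be the product of the $P(x_{w(b)},x_{w(c)})$ over $b<c$ with $w(b)>w(c)$. Let $\tau_w$ be the product of crossings along a reduced word for $w$. The next lemma is in the spirit of \cite{GKV97}.

\begin{lem}\label{basis}
We have $a_w\in N_w\Delta^{-1}\kk[x_1,\dots,x_n]$. The $\tau_w1_\bi$ with $\ell(w)\le m$ form a basis, over the polynomial ring, of the elements of $R_\alpha$ supported on permutations of length at most $m$.
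\end{lem}

\begin{proof}
The condition $a_w\in N_w\kk[x_1,\dots,x_n,\Delta^{-1}]$ holds for the generators. It passes to products because $N_{ww'}$ divides $N_w\,w(N_{w'})$. If we number the variables of each colour from left to right, then $a$ becomes an element of the nilHecke algebra. So $\Delta a_w$ is a polynomial. Moreover, if $w$ has maximal length in the support of $a$, then $a_w$ has at most simple poles, along the inversions of $w$ of equal colour. Since $N_w$ is coprime to $\Delta$, the first claim follows. For $w$ of maximal length we also see that $a_w$ is a polynomial multiple of the leading coefficient of $\tau_w$. Subtract this multiple of $\tau_w$ and continue.
\end{proof}

In particular, modulo terms of smaller length, the crossings satisfy the braid relations, their squares vanish, and $\tau_wp\equiv w(p)\tau_w$.

\begin{lem}\label{onto}
The map $\hat\pi$ is surjective. In case \textup{(K)}, so is $\pi$.
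\end{lem}

\begin{proof}
We follow the method of Geck and Pfeiffer; compare \cite{HS23}. By \cite{GP93}, each $w\in\fS_n$ is linked to an element of minimal length in its conjugacy class by steps $w\mapsto s_lws_l$ that do not increase the length. At such a step, we can move $\tau_l$ from one end of $p\tau_w$ to the other in the trace, modulo shorter terms. Hence $T_\alpha$ is spanned by classes $[p\tau_w1_\bi]$ with $w\bi=\bi$ and $w$ of minimal length in its class. Such a $w$ is a product of distinct simple reflections. If one reflection is missing, the class lies in a product $T_\beta T_{\beta'}$ with $\beta,\beta'\ne0$. By induction, we are left with $\alpha=n\alpha_i$ and $w$ a Coxeter element.

If $P_{ii}=1$, then $R_\alpha$ is a matrix algebra over $S_\alpha$, and $T_\alpha=S_\alpha[1]$. In general the same is true after inverting the central element $\Pi=\prod_{a<b}Q_{ii}(x_a,x_b)$. So it suffices to show that $\Pi$ acts invertibly on the cokernel of $\hat\pi$. Commuting $x_a$ past $\tau_w$ shows that the class of $p\tau_w$ in the cokernel depends only on $p(x,\dots,x)$. Since $\Pi(x,\dots,x)$ is a nonzero monomial, a power of $\Pi$ acts as a nonzero multiple of a power of $\delta$.
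\end{proof}

\begin{lem}\label{R1}
The kernel of $\hat\pi$ satisfies \textup{(R1)}. In case \textup{(K)}, the relations \eqref{rel} hold in $T$.
\end{lem}

\begin{proof}
First suppose $P_{ii}=1$. The matrix trace identifies $T_{2\alpha_i}$ with $S_{2\alpha_i}$, and sends $[p]$ to $p+s_1(p)$. So the $\pi(e_i(p))$ commute with each other.

Let $j\ne i$. We extend the homotopy used for the categorified Serre relation in \cite{KL11,Rou08}. Identify the copy of the polynomial ring indexed by $i^aji^{k-a}$ with $\kk[x_1,\dots,x_k,y]$. Let $\epsilon_a\in R_{k\alpha_i+\alpha_j}$ be the projection onto its $(\fS_a\times\fS_{k-a})$-invariants. For an invariant $f$ and a subset $J$ of size $a$, write $f(J)=f(x_J,x_{J^c},y)$. Define
\[
    (\mathsf df)(J)=\sum_{c\notin J}\frac{P_{ij}(x_c,y)\,f(J\cup c)}{\prod_{b\notin J\cup c}(x_c-x_b)},\qquad
    (\mathsf uf)(J)=\sum_{c\in J}\frac{P_{ji}(y,x_c)\,f(J\setminus c)}{\prod_{b\in J\setminus c}(x_c-x_b)}.
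\]
Each is a crossing followed by a divided difference, so they define elements of $\epsilon_{a\mp1}R_{k\alpha_i+\alpha_j}\epsilon_a$. In $\mathsf{du}+\mathsf{ud}$, the terms that add one index and remove a different one cancel in pairs. The remaining terms give
\[
    \mathsf{du}+\mathsf{ud}=Q_{ij}[x_1,\dots,x_k;y].
\]
Let $\gamma\in S_{k\alpha_i+\alpha_j}$ be a multiple of the right side. Then $\sum_a(-1)^a[\gamma\epsilon_a]$ telescopes to zero. Since $[\gamma1_{i^aji^{k-a}}]=a!\,(k-a)!\,[\gamma\epsilon_a]$, we get $\pi\kappa_{ij}^k(\gamma)=0$. Nonsymmetric test functions may be replaced by their averages. This proves \eqref{rel} when $P_{ii}=1$.

Now let $P_{ii}$ be arbitrary, still with $j\ne i$. After inverting the central element $\Pi=\prod_{a<b}Q_{ii}(x_a,x_b)$, the algebra $R_{k\alpha_i+\alpha_j}$ is the same as for $P_{ii}=1$. The relations form a finitely generated $S_{k\alpha_i+\alpha_j}$-module, so \eqref{weak} holds with $\Pi_{ij}^k$ a power of $\Pi$. For $k=1$ we have $\Pi=1$.

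Finally, for $j=i$, introduce a new colour $j'$ with $d_{j'}=d_i$, $P_{ij'}=P_{j'i}=P_{ii}$ and $P_{j'j'}=1$. The operator
\[
    P_{ii}(x_{l+1},x_l)s_l=(x_l-x_{l+1})\tau_l+P_{ii}(x_{l+1},x_l)
\]
lies in $R_{(k+1)\alpha_i}$. So forgetting colours maps each $1_\bj R_{k\alpha_i+\alpha_{j'}}1_\bi$ to $R_{(k+1)\alpha_i}$, compatibly with composition. The induced map on traces carries the relation for $(i,j')$ to the one for $(i,i)$.
\end{proof}

\begin{lem}\label{R2}
The kernel of $\hat\pi$ satisfies \textup{(R2)}.
\end{lem}

\begin{proof}
Let $\alpha=\beta+\beta'$, and let $\epsilon$ be the unit of $B=\widehat R_\beta\otimes\widehat R_{\beta'}$. By Lemma~\ref{basis}, $\epsilon\widehat R_\alpha$ is a free left $B$-module on the $\epsilon\tau_w$, where $w$ runs over minimal coset representatives. Taking the trace of right multiplication gives a linear map $\widehat T_\alpha\to\Tr(B)=\widehat T_\beta\otimes\widehat T_{\beta'}$. Right multiplication by $p1_\bi$ is triangular, with diagonal entries $\epsilon\,w(p)1_{w\bi}$. The class of their sum is the image under $\hat\pi\otimes\hat\pi$ of the $(\beta,\beta')$-component of the coproduct of $e_\bi(p)$.
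\end{proof}

\begin{lem}\label{R3}
The kernel of $\hat\pi$ satisfies \textup{(R3)}.
\end{lem}

\begin{proof}
We imitate Opdam's formula \cite{Opd03} for the canonical trace of an affine Hecke algebra. Fix $\gamma\in\widehat S_\alpha$. For $a\in1_\bj\widehat R_\alpha1_\bi$, put
\[
    \tr_\gamma(a)=\delta_{\bi,\bj}\Res(a_1\gamma\Phi_\alpha).
\]
This is defined by Lemma~\ref{basis}, and $\tr_\gamma(p1_\bi)=\langle\gamma\Phi_\alpha,e_\bi(p)\rangle$. So it is enough to show that $\tr_\gamma(ab)=\tr_\gamma(ba)$ for each generator $b$.

This is clear for idempotents and polynomials. Let $s=s_l$, $b=\tau_l1_\bi=b_1+b_ss$, and $a\in1_\bi\widehat R_\alpha1_{s\bi}$. With $h=a_s\,s(b_s)$, we have
\[
    (ab)_1=a_1b_1+h,\qquad(ba)_1=a_1b_1+s(h),
\]
where $a_1b_1$ is absent if $s\bi\ne\bi$. By Lemma~\ref{basis}, $\Delta^2h$ is a Laurent polynomial divisible by $Q(x_l,x_{l+1})$. So the pair $x_l,x_{l+1}$ does not occur in the denominator of $h\gamma\Phi_\alpha$, and exchanging these variables does not change the residue.
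\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
The first statement follows from Lemmas~\ref{onto}--\ref{R3} and Theorem~\ref{criterion}. In case (K), Lemmas~\ref{onto} and~\ref{R1} give a surjection $U(\fn)\to T$. Its composite with $T\to\widehat T\cong U(\hat\fn)$ is injective by Theorem~\ref{notorsion} and the PBW theorem.
\end{proof}

%============================================
\section{Trace of the Kac--Moody 2-category}
%============================================

In this section we prove \eqref{first}. We are in case (K). Fix a weight lattice in which the simple roots are linearly independent, and let $\cU=\cU(\fg)$ be the Kac--Moody 2-category with parameters $Q_{ij}$ \cite{KL10,Rou08,Bru16}. We allow 2-morphisms of all degrees. The objects are the weights $\nu$, and the 1-morphisms are generated by the $E_i1_\nu$ and $F_i1_\nu$. Taking traces of the morphism categories gives a linear category $\Tr(\cU)$ with the same objects.

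We use the following known facts.
\begin{enumerate}[label=(U\arabic*)]
\item Upward dots and crossings give actions of the $R_\alpha$ on the $\bigoplus_\bi E_\bi1_\nu$, compatibly with horizontal composition. Their mates give actions of the $R_\alpha^{\mathrm{op}}$ on the $\bigoplus_\bi F_\bi1_\nu$, with horizontal composition reversed.
\item For $i\ne j$, a crossing gives an isomorphism $E_iF_j1_\nu\cong F_jE_i1_\nu$ that commutes with dots. One of $E_iF_i1_\nu$ and $F_iE_i1_\nu$ is isomorphic to the direct sum of the other with copies of $1_\nu$.
\item The suitably normalized dotted bubbles of colour $i$ are the coefficients of a series
\[
    Y_i(u)\in u^{\langle h_i,\nu\rangle}\big(1+u^{-1}\End(1_\nu)[\![u^{-1}]\!]\big).
\]
The series on the left of an upward $j$-strand with dot $x$ equals the series on its right multiplied by $(u-x)^2$ if $i=j$, and by a scalar multiple of $Q_{ij}(u,x)^{-1}$ if $i\ne j$. See \cite{BD17,Web16}.
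\item (Nondegeneracy \cite[Th.~A]{Web16}.) The algebra $\End(1_\nu)$ is the polynomial algebra on the nonleading coefficients of the $Y_i(u)$. Each space of 2-morphisms is free over it. A basis is obtained by choosing a reduced diagram for each matching and placing any number of dots at a chosen point of each string.
\end{enumerate}

Let $\mathsf e_i(p)$ and $\mathsf f_i(p)$ be the classes of $p(x)$ acting on $E_i1_\nu$ and $F_i1_\nu$, where $x$ is the dot. Let $\mathsf h_i(p)$ be the class of $\Res_up(u)Y_i'(u)/Y_i(u)$. We also use one relation from the rank one case \cite{BHLZ17}, \cite[\S5]{BHLW17}:
\begin{equation}\label{rankone}
    [\mathsf e_i(p),\mathsf f_i(p')]=\mathsf h_i(pp').
\end{equation}

Let $\dot U(\fL)$ be the linear category whose objects are the weights, and whose morphisms $\nu\to\nu+\alpha$ are the elements of weight $\alpha$ in
\[
    U(\fL)1_\nu=U(\fL)\Big/\sum_iU(\fL)\big(h_i(1)-\langle h_i,\nu\rangle\big).
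\]

\begin{theo}\label{mainK}
For every symmetrizable Cartan matrix and every choice of homogeneous parameters $Q_{ij}$, there is an isomorphism of linear categories
\[
    \dot U(\fL)\xrightarrow{\ \cong\ }\Tr(\cU),\qquad
    e_i(p)\mapsto\mathsf e_i(p),\quad f_i(p)\mapsto\mathsf f_i(p),\quad h_i(p)\mapsto\mathsf h_i(p).
\]
The subalgebras of $\fL$ generated by the $e_i(p)$ and by the $f_i(p)$ are both isomorphic to $\fn$.
\end{theo}

We need a triangular decomposition of the trace, of the kind used in \cite{RS20} and \cite[\S7]{MS22}. Write $\Tr(\cU)1_\nu$ for the sum of the morphism spaces with source $\nu$.

\begin{prop}\label{triangular}
Horizontal composition of upward diagrams, downward diagrams and bubbles induces a linear isomorphism $T\otimes T\otimes\End(1_\nu)\to\Tr(\cU)1_\nu$.
\end{prop}

\begin{proof}
Fix the target weight. By (U2), every 1-morphism is a summand of a direct sum of 1-morphisms $E_\bi F_\bj1_\nu$, so we may restrict to these. Call the length of $\bj$ the \emph{level}. By (U4), the diagrams of level $n$ without cups or caps span, over $\End(1_\nu)$, a subalgebra
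\[
    B_n\cong\bigoplus_{\beta,\beta'}R_\beta\otimes R_{\beta'}^{\mathrm{op}}\otimes\End(1_\nu).
\]
We can choose the basis in (U4) to consist of composites $crc'$. Here $c'$ is a diagram with dotted caps and no cups, $r$ is a basis element of some $B_m$, and $c$ is a diagram with dotted cups and no caps. The diagram $c'$ (respectively $c$) is an identity if it has no caps (respectively cups).

Let $A_n$ be the endomorphism algebra of the sum of the objects of level at most $n$, and let $\epsilon\in A_n$ be the unit of $A_{n-1}$. Expanding in the basis and using induction on the middle level shows that $A_n\epsilon\otimes_{A_{n-1}}\epsilon A_n$ is spanned by the tensors $cr\otimes c'$ with $m<n$. Their products are linearly independent. So this tensor product is isomorphic to the ideal $M=A_n\epsilon A_n$, and $A_n=B_n\oplus M$. It follows that
\[
    \Tr(A_n)=\Tr(B_n)\oplus M/[A_n,M]\cong\Tr(B_n)\oplus\Tr(A_{n-1}),
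\]
where the last isomorphism sends $a\epsilon\otimes\epsilon b$ to $[\epsilon ba\epsilon]$. Now take the limit over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainK}]
The relations \eqref{L1} hold in $\Tr(\cU)$ by (U2), \eqref{rankone} and the commutativity of $\End(1_\nu)$. The relations \eqref{L2} are the logarithmic derivatives of (U3) and of its mate. The relations \eqref{L3} follow from (U1) and Theorem~\ref{hecke}. For the $\mathsf f_i(p)$, note that $U(\fn)$ has an anti-automorphism fixing the generators. Finally, $\mathsf h_i(1)=\langle h_i,\nu\rangle$. So the functor is well defined.

By Lemma~\ref{ntoL}, we have maps
\[
    U(\fn)\otimes U(\fn)\otimes\kk[h_i(x^r):i\in I,\ r\ge1]\longrightarrow U(\fL)1_\nu\longrightarrow\Tr(\cU)1_\nu.
\]
The first is surjective by \eqref{L1} and \eqref{L2}. By (U4) and Newton's identities, the $\mathsf h_i(x^r)$, $r\ge1$, are free polynomial generators of $\End(1_\nu)$. So the composite is bijective, by Theorem~\ref{hecke} and Proposition~\ref{triangular}. Hence both maps are bijective.
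\end{proof}

\begin{rem}
Each element occurring in these arguments involves finitely many colours, and \cite{Web16} allows locally finite Cartan matrices. Using locally unital algebras in Proposition~\ref{triangular}, we obtain Theorem~\ref{mainK} in that generality. This covers the type $A_\infty$ that arises in \cite[\S9]{MS22}.
\end{rem}

%================================
\section{Hall algebras of curves}
%================================

In this section we prove \eqref{second}. We are in case (C), so weights are integers $n\ge0$, and we write $e(p)$ for $e_\bi(p)$. Put $\mathbb O=\kk[v^{\pm1}]$, $t=v^2$, and
\[
    L(z)=\prod_{a=1}^g(1-\sigma_az)(1-\sigma_a^{-1}z),\qquad
    \theta(z)=z^{-g}L(vz),\qquad\eta(z)=\frac{z-t}{z-1},\qquad\xi=\theta\eta.
\]
Define an $\mathbb O$-linear map
\[
    \Psi\colon\mathbb O\otimes\widehat\sF\to\bigoplus_n\mathbb O\otimes\widehat S_n,\qquad
    \Psi(e(p))=\sum_{w\in\fS_n}w\Big(p\prod_{a<b}\xi(x_b/x_a)\Big).
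\]
Its kernel is a two-sided ideal, and we let $\cH$ be the quotient algebra.

Suppose that $X$ is a smooth projective curve over a field with $t$ elements, and that $L(vz)$ is the numerator of its zeta function $\zeta_X$. Then
\[
    \xi(z)=-z^{1-g}\zeta_X(z)(1-tz)(1-t/z).
\]
By a theorem of Schiffmann and Vasserot \cite{SV12}, the construction above, with this value of $v$, gives the spherical Hall algebra of vector bundles on $X$. The generator $e(x^d)$ corresponds to the characteristic function of the line bundles of degree $d$. Thus $\cH$ is that Hall algebra with $v$ left as an indeterminate.

\begin{theo}\label{mainC}
For every $g\ge0$ and all $\sigma_1,\dots,\sigma_g\in\kk\setminus\{0,1\}$, there are algebra isomorphisms
\[
    \cH/(v-1)\cH\ \cong\ U(\hat\fn)\ \cong\ \bigoplus_{n\ge0}\Tr(\widehat R_n),
\]
under which $e(x^d)$ corresponds to $[x_1^d]\in\Tr(\widehat R_1)$.
\end{theo}

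\begin{proof}
The second isomorphism is Theorem~\ref{hecke}. We have $\cH/(v-1)\cH=\widehat\sF/\cJ$, where $\cJ$ consists of the values at $v=1$ of the elements of $\ker\Psi$. We check the three conditions of Theorem~\ref{criterion}. Note that $L(z)=z^{2g}L(1/z)$. At $v=1$ we have $\eta=1$, and $\xi(y/x)=\xi(x/y)$ is a nonzero scalar multiple of $(xy)^{-g}Q(x,y)$.

\smallskip
\emph{Condition \textup{(R1)}.} Put $G(u)=L(u/(vy))$, so that
\begin{equation}\label{functional}
    \theta(y/x)=t^g(y/x)^gG(x),\qquad\theta(x/y)=(y/x)^gG(tx).
\end{equation}
For $J\subseteq\{1,\dots,k\}$, let $G_J$ be the divided difference of $G$ at the points $tx_b$, $b\in J$, and $x_c$, $c\notin J$. Put
\[
    W_J=\prod_{b\in J}G(x_b)\prod_{c\notin J}G(tx_c)\prod_{b\in J,\ c\notin J}\eta(x_c/x_b).
\]
We claim that
\begin{equation}\label{telescope}
    \sum_J(-1)^{|J|}\,t^{\binom{|J|}2}\,G_JW_J=0.
\end{equation}
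Expand each $G_J$ as a sum over its $k$ points. For $c\notin K$, let $W'_K$ be defined like $W_K$ with the index $c$ deleted. The $c$-th term of $G_KW_K$ is
\[
    W'_K\,\frac{G(x_c)G(tx_c)}{\prod_{b\ne c}(x_c-x_b)},
\]
and the $c$-th term of $G_{K\cup c}W_{K\cup c}$ is $t^{-|K|}$ times this. These terms cancel in \eqref{telescope}, proving the claim.

Let $p$ be a Laurent polynomial in $x_1,\dots,x_k,y$, symmetric in the $x_b$. For $0\le a\le k$, consider the word with variables ordered as $x_1,\dots,x_a,y,x_{a+1},\dots,x_k$ and with test function
\[
    (-1)^{k-a}\,t^{\binom a2-ga}\binom ka_{\!t}\;p\;G_{\{1,\dots,a\}}\prod_{b<c}\theta(x_b/x_c)\prod_{b\le a}(x_b-ty)\prod_{b>a}(tx_b-y).
\]
Here $\binom ka_t$ is the Gaussian binomial coefficient, formed from the factorials $[m]_t!=\prod_{s\le m}\frac{1-t^s}{1-t}$. Let $\omega$ be the sum of these $k+1$ words. By \eqref{functional}, the function that $\Psi$ symmetrizes for the $a$-th word is an $\fS_k$-invariant factor, independent of $a$, times
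\[
    (-1)^a\,t^{\binom a2}\binom ka_{\!t}\,G_{\{1,\dots,a\}}\prod_{b\le a}G(x_b)\prod_{c>a}G(tx_c)\prod_{b<c}\eta(x_c/x_b).
\]
The symmetrization of $\prod_{b<c\le m}\eta(x_c/x_b)$ over $\fS_m$ is $[m]_t!$ by \cite[III.(1.4)]{Mac95}. So summing over $a$ and over $\fS_k$ gives $[k]_t!$ times the left side of \eqref{telescope}. Hence $\Psi(\omega)=0$.

Setting $v=1$, we find that $\cJ$ contains the elements \eqref{weak} for symmetric $p$, with
\[
    \Pi^k=\prod_{b<c}Q(x_b,x_c)\prod_b(x_b-y).
\]
For $k=1$, the element $\kappa^1(pQ)$ depends only on the antisymmetric part of $p(x_1,y)$. That part is divisible by $x_1-y$, so we may take $\Pi^1=1$. For $k\ge2$, the relation with $k=1$ and the factors $Q(x_b,x_c)$ allow us to replace any $p$ by its average over $\fS_k$. Finally, $\Pi^k(x,\dots,x,y)$ is coprime to $Q(x,y)$ because no $\sigma_a$ equals $1$.

\smallskip
\emph{Condition \textup{(R2)}.} Split the variables as $X'\sqcup X''$. Divide $\Psi(e(p))$ by $\prod_{x\in X',\,y\in X''}\xi(y/x)$ and expand in the ratios $y/x$. This is possible because $\xi$ is a unit of $\mathbb O(\!(z)\!)$. Group the permutations according to the set $K$ of positions sent to $X'$. The result is $\Psi\otimes\Psi$ applied to the corresponding component of the coproduct of $e(p)$, with the test function of the $K$-th term multiplied by
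\[
    \prod_{a<b,\ a\notin K,\ b\in K}\frac{\xi(x_b/x_a)}{\xi(x_a/x_b)}.
\]
This is a power series over $\mathbb O$ in the $x_a/x_b$, and it equals $1$ at $v=1$. Only finitely many of its terms contribute in each bidegree.

So if $\omega\in\ker\Psi$, each bihomogeneous component of this twisted coproduct of $\omega$ lies in $\ker(\Psi\otimes\Psi)$. The ring $\mathbb O$ is a principal ideal domain and the target of $\Psi$ is torsion-free. Therefore this kernel is spanned by the tensors having one factor in $\ker\Psi$. Setting $v=1$ shows that $\cJ$ is a coideal.

\smallskip
\emph{Condition \textup{(R3)}.} For $\gamma\in\widehat S_n$, expand the symmetric function
\[
    M=\gamma\prod_{a\ne b}\frac{1-x_a/x_b}{L(vx_a/x_b)}
\]
in powers of $v^{-1}$. The constant term of $M\Psi(e(p))$ with respect to the $x_a$ is $n!$ times the constant term of
\[
    \gamma\,p\prod_{a<b}\frac{(1-z^{-1})(t-z)\,z^g}{t^g\,L(z/v)}\bigg|_{z=x_b/x_a},
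\]
where $L(z/v)^{-1}$ is expanded in powers of $z$. Only finitely many terms of these expansions contribute. We thus obtain an $\mathbb O$-valued functional that vanishes on $\ker\Psi$. Its value at $v=1$ is a nonzero scalar multiple of $\langle\delta^N\gamma\Phi_n,-\rangle$, for an integer $N$ depending only on $n$ and $g$. Since $\gamma$ is arbitrary, (R3) holds.
\end{proof}

\begin{rem}
Take $g=1$ and $\sigma_1=q^2$, with $q$ not a root of unity. Then $\widehat T$ is the trace of the tower of affine Hecke algebras, which is the subalgebra generated by the $w_{r,1}$ in the main theorem of \cite{MS22}. The proof above uses no skein theory.
\end{rem}

%==========================
\section{Graded dimensions}
%==========================

In this last section we record how large these traces are. Put $(\alpha_i,\alpha_j)=2d_i\delta_{ij}-\deg Q_{ij}$. For a tuple of partitions $\lambda$ of weight $|\lambda|$, let $m_{i,k}$ be the number of parts of colour $i$ and size $k$. Define
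\[
    H=\sum_\lambda q^{-\frac12\sum_s(\beta_s,\beta_s)}\prod_{i,k}\prod_{s=1}^{m_{i,k}}(1-q^{-d_is})^{-1}\,X^{|\lambda|}.
\]
When all $d_i=1$, the form $(-,-)$ is that of a quiver, and Hua's formula \cite{Hua00} states that
\begin{equation}\label{hua}
    H=\Exp\Big(\sum_{\alpha\ne0}\frac{A_\alpha(q)}{q-1}X^\alpha\Big).
\end{equation}
Here $\Exp$ is the plethystic exponential, and the Kac polynomial $A_\alpha(q)$ counts the absolutely indecomposable representations of dimension $\alpha$ over $\mathbb F_q$. We write $\dim_q$ for graded dimension.

\begin{theo}\label{size}
\begin{enumerate}
\item In case \textup{(K)}, we have $\sum_\alpha\dim_q\Tr(R_\alpha)X^\alpha=H^{-1}$, the coefficients being rational functions of $q$. If all $d_i=1$, then $\dim_q\fn_\alpha=A_\alpha(q)/(1-q)$.
\item In case \textup{(C)}, the part of $\hat\fn$ of weight $n\ge1$ and any given degree has dimension $A_n(1)$, where $A_n$ is the Kac polynomial of the $g$-loop quiver.
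\end{enumerate}
\end{theo}

\begin{proof}
A correlator of degree $N$ pairs with elements of degree $-N-\sum n_id_i$. We grade $\cA^*$ accordingly. Corollary~\ref{filtration}(b) shows that $\dim_q\cA_\alpha^*$ is $q^{-\sum n_i\deg P_{ii}}$ times the coefficient of $X^\alpha$ in $H$, expanded in powers of $q^{-1}$.

(a) By Corollary~\ref{filtration}(c) and Theorem~\ref{notorsion}, we have $\cA^*\cong\Sym(\hat\fn/\fn)$. Each $\fn_\alpha$ is free of finite rank over $\kk[\delta]$. So $\dim_q(\hat\fn_\alpha/\fn_\alpha)=-\dim_q\fn_\alpha$ as rational functions. Now use Theorem~\ref{hecke} and \eqref{hua}.

(b) Let $\fn_n^\circ\subseteq\hat\fn_n$ be the annihilator of $S_n\Phi_n$, and let $\fn^\circ=\bigoplus_n\fn_n^\circ$. It contains the image of $\fn$. Expanding $\gamma\Phi_{m+n}$ in its last $n$ variables gives a series whose factors in those variables lie in $S_n\Phi_n$. So the generators of $\cA$ annihilate $U(\hat\fn)\fn^\circ$. It follows that $\fn^\circ$ is a Lie subalgebra, and that $\cA$ is a subalgebra of the graded dual of the coalgebra
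\[
    U(\hat\fn)/U(\hat\fn)\fn^\circ\cong\Sym(\hat\fn/\fn^\circ).
\]
By the definition of $\fn^\circ$, this subalgebra surjects onto the indecomposables $(\hat\fn/\fn^\circ)^*$. So it is the whole dual, and \eqref{hua} gives
\[
    \dim_q(\hat\fn_n/\fn_n^\circ)=q^{-gn}A_n(q)(q^{-1}+q^{-2}+\cdots).
\]

Products of generators of $\widehat\cA$ annihilate $\hat\fn$, so Theorem~\ref{criterion} gives $\bigcap_N\delta^N\fn_n^\circ=0$. The graded pieces of $\hat\fn_n$ are finite dimensional by Lemma~\ref{finite}, and $\delta$ identifies those of degrees $d$ and $d+n$. Hence $\fn_n^\circ$ vanishes in sufficiently negative degrees. In those degrees $\hat\fn_n$ has dimension $A_n(1)$, and by periodicity the same holds in every degree.
\end{proof}

\end{document}
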